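# Many boundary dents and the arctic curve: an optimal zero–one law, its critical window, and a Coulomb formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler proved a zero–one law for the number of tilings of an Aztec diamond or a hexagon with one dent on each of two adjacent sides. The outcome depends on whether the segment joining the dents crosses the inscribed conic. We extend the law to $o(n)$ arbitrarily placed dents per side, and show that $o(n)$ is optimal. We also determine the transition at tangency, where the Gaussian, finite GUE and Tracy–Widom distributions appear. Finally, we prove an asymptotic product formula for any fixed number of separated dents on all four, or all six, sides. This answers a question of Ciucu and Krattenthaler.

## 1. Results

### Setting

Let $\Omega$ be the Aztec diamond of order $n$, tiled by dominoes, or the hexagon with sides $a,b,c,a,b,c$ in clockwise order, tiled by lozenges. Fix $\varepsilon>0$ and assume $\varepsilon n\le a,b,c\le n/\varepsilon$. Put $S=a+b+c$.

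A *dent* is a unit cell removed from along a side. Dents on adjacent sides have opposite colours. For a set $\mathcal D$ of dents put
$$Z(\mathcal D)=\mathrm M(\Omega\setminus \mathcal D)/\mathrm M(\Omega),$$
where $\mathrm M$ counts tilings.

Fix a corner; in the hexagon, take one between sides $a$ and $b$. Place dents on its two sides at positions $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, counted from the corner. Let $B(i,j)$ be the Delannoy number $D(i-1,j-1)$ for the diamond, and $\binom{i+j-2}{i-1}$ for the hexagon. Define
$$R(I,J)=\frac{Z(I,J)}{\det\big(B(i_s,j_t)\big)_{s,t=1}^k}.$$
The denominator counts non-intersecting paths joining the dents in an otherwise empty corner. We call $I,J$ *blocks* if each consists of consecutive integers.

To a pair $(i,j)$ we attach three numbers:
$$\text{diamond:}\quad \tau=i+j+\sqrt{i^2+j^2},\qquad \sigma^2=\frac{\tau^2}{2\sqrt{i^2+j^2}},\qquad \xi=\frac{n-\tau}{\sigma};$$
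$$\text{hexagon:}\quad \tau=\frac{(a-i)(b-j)}{i+j},\qquad \sigma^2=\frac{\tau(\tau+a+b)}{i+j},\qquad \xi=\frac{\tau-c}{\sigma}.$$
The segment joining the two positions misses, touches or crosses the inscribed conic according as $\xi$ is positive, zero or negative [CK]. Away from the corners, $\sigma$ is of order $\sqrt n$.

### Previous results

The main theorem of Ciucu and Krattenthaler [CK, Theorems 2.3 and 5.2] treats $k=1$. It says that $R\to1$ if the limiting segment misses the conic, and $R\to0$ if it crosses it. The tangent case is not covered.

For fixed $k$, they find the asymptotics of $Z(I,J)$ when all $k^2$ segments cross the conic [CK, Theorems 4.7 and 5.10]. They ask for the general case (Remark 4.9), and ask why a product formula holds in the crossing case but not in general (Remark 5.11).

The transition underlies Sportiello's two-refined version of the tangent method of [CS]. Ruelle [R] studied it for two-periodic weights. Debin and Ruelle [DR] obtained a factorization, at exponential order, for a fixed number of extra paths with endpoints outside the diamond. Exact Pfaffian formulas for dents on all sides are in [CF] and [S]. The special case $I=J=\{1,\dots,k\}$ in the diamond, where the blocks touch the corner, reduces to the Meixner ensemble analysed by Johansson [J].

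To my knowledge, the two theorems below are new.

### Many dents on two sides

Let $\Lambda_k$ be the largest eigenvalue of the $k\times k$ GUE, with eigenvalue density proportional to $\Delta(\lambda)^2e^{-\sum\lambda_s^2/2}$. Here $\Delta$ is the Vandermonde product. Let $F_k$ be the distribution function of $\Lambda_k$. Thus $F_1=\Phi$ is the standard normal distribution function.

**Theorem 1.** *Suppose that $i=i_k$ and $j=j_k$ are at distance at least $\varepsilon n$ from both ends of their sides, and write $\xi=\xi(i,j)$. The other dents are arbitrary. There are $C,\delta>0$, depending only on $\varepsilon$, such that the following hold for large $n$ and $k\le\delta n$.*

**(a) Zero–one law.** *We have $0\le R\le 1$, and*
$$R\ge1-\tfrac1n\ \text{ if }\ \xi\ge C\sqrt{k+\log n},\qquad R\le\tfrac1n\ \text{ if }\ \xi\le-C\sqrt{\log n}.$$
*In particular, if $k=o(n)$, then $R\to1$ when the limiting segment from $i_k$ to $j_k$ misses the conic, and $R\to0$ when it crosses the conic.*

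**(b) Optimality.** *Fix $0<\kappa\le\delta$. For blocks of size $k=\lfloor\kappa n\rfloor$, we have $R\to0$ whenever $\xi\le\sqrt k$. This includes limiting segments at positive distance outside the conic.*

**(c) Critical window.** *With $\eta=Ck\log n/\sqrt n$,*
$$F_k(\xi-\eta)-\frac Cn\ \le\ R\ \le\ \Phi(\xi)+\frac{C\log n}{\sqrt n}.$$
*For blocks, also $R\le F_k(\xi+\eta)+C/n$.*

**(d) Crossover.** *If $k$ is fixed and $\xi(i_s,j_t)\to\alpha_s+\beta_t\in\mathbb R$ for all $s,t$, then*
$$R\longrightarrow\frac{\det\big(e^{\alpha_s\beta_t}\,\Phi(\alpha_s+\beta_t)\big)}{\det\big(e^{\alpha_s\beta_t}\big)}.$$
*The right side is extended by continuity when parameters coincide.*

For one pair of dents, (c) gives
$$R=\Phi(\xi)+O(\log n/\sqrt n)$$
uniformly. This already contains the main theorem of [CK].

For blocks of fixed size, (c) gives $R=F_k(\xi)+o(1)$. Now take blocks with $k\to\infty$ and $k=o\big((n/\log^2n)^{3/7}\big)$, so that $k^{1/6}\eta\to0$. Since $k^{1/6}(\Lambda_k-2\sqrt k)$ converges to the GUE Tracy–Widom law [TW], we get
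$$R\to F_{\rm TW}(s)\quad\text{when}\quad k^{1/6}(\xi-2\sqrt k)\to s.$$

### Dents on all sides

Let $\mathcal D$ consist of a fixed number of dents, equally many of each colour, on any of the sides. Assume that $\Omega/n$ converges to a polygon, and that the rescaled dents converge to distinct points, none of them a corner.

Map the polygon affinely so that its inscribed conic becomes the unit circle in $\mathbb C$. For a dent $p$, define:

- $z_p$, its limiting position;
- $\zeta_p$, the point where the second tangent from $z_p$ touches the circle (the first tangent is the side itself, and $\zeta_p=z_p$ if $|z_p|=1$);
- $e_p=\pm1$, according to its colour.

Call two dents on adjacent sides a *short pair* if the segment $[z_p,z_q]$ misses the open unit disc. Tangency is allowed. Both dents then lie strictly between their common corner and the points where their sides touch the circle. So a dent belongs to short pairs at no more than one corner.

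At each corner, list the dents on its two sides as $p_1,p_2,\dots$ and $q_1,q_2,\dots$, by increasing distance from the corner. Match $p_s$ with $q_s$ whenever they form a short pair. Let $\mathcal P$ be the set of matched pairs and $\mathcal U$ the set of unmatched dents.

Suppose $p$ is the $t$-th cell, clockwise, on a side of length $\ell$. Let $\ell_-$ and $\ell_+$ be the lengths of the preceding and following sides. Put
$$f_p=2^{1/4-n/2}\binom{n-1}{t-1}\qquad\text{(diamond)},$$
$$f_p=\binom{\ell_-+t-1}{\ell_-}\binom{\ell_++\ell-t}{\ell_+}\sqrt{\frac{\ell_-+\ell_+}{\ell}\cdot\frac{a!\,b!\,c!}{S!}}\qquad\text{(hexagon)}.$$

**Theorem 2.** *In both models,*
$$Z(\mathcal D)\sim\prod_{\{p,q\}\in\mathcal P}Z(p,q)\ \prod_{p\in\mathcal U}\frac{\sqrt2\,f_p}{|z_p|}\ \prod_{\{p,q\}\subset\mathcal U}|\zeta_p-\zeta_q|^{e_pe_q}.$$
*For a matched pair at positions $i,j$ from its corner, $Z(p,q)\sim B(i,j)\Phi(\xi)$ if $\xi$ is bounded below. If $\xi\to-\infty$, then $Z(p,q)\sim W_{ij}(m_0)\,\sigma/|\xi|$, where $W_{ij}(m_0)$ is the explicit product defined in Section 2.*

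So a product formula holds in every regime. The unmatched dents interact as two-dimensional Coulomb charges placed at their tangency points on the arctic curve.

For example, [CK, Theorem 5.14] finds a ratio $2$ between dents at adjacent midpoints and dents at opposite midpoints of a regular hexagon. In Theorem 2 this is the ratio of a diameter to a chord subtending $60^\circ$.

Below, $C$ and $c_0$ denote positive constants that may change from line to line.

## 2. A particle representation

We use Ciucu's condensation formula [C]. If $p_1,\dots,p_{2k}$ lie in cyclic order on a face of a planar graph that has a perfect matching, then
$$Z(p_1,\dots,p_{2k})=\operatorname{Pf}\big(Z(p_s,p_t)\big)_{s<t}.\tag{1}$$
We apply it to the outer face of the dual graph of $\Omega$. Entries for two dents of the same colour vanish.

For the diamond, put $m_0=n-1$, $E=\{0,\dots,n-1\}$, and
$$W_{ij}(m)=\binom m{i-1}\binom m{j-1}2^{-m-1}.$$
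For the hexagon, put $m_0=c$, $E=\{c,c+1,\dots\}$, and
$$W_{ij}(m)=\frac{(b+i-1)!\,(a+j-1)!}{(i-1)!\,(j-1)!}\binom{m+a-i}{a-i}\binom{m+b-j}{b-j}\frac{m!}{(m+a+b)!}.$$

**Lemma 3.** *We have $Z(i,j)=\sum_{m\in E}W_{ij}(m)$ and $B(i,j)=\sum_{m\ge0}W_{ij}(m)$.*

*Proof.* For the diamond this is [CK, Theorem 2.1]. For the hexagon, the second identity is Gauss's evaluation of ${}_2F_1(a-i+1,b-j+1;a+b+1;1)$.

For the first identity, put $x=a-i$, $y=b-j$ and $L=a+b$. The formula of Ciucu and Fischer ([CF, Proposition 3], restated in [CK, Theorem 5.1]) reads
$$R_c:=\frac{Z(i,j)}{B(i,j)}=\frac{(L-1)!\,(c+x)!\,(c+y)!}{x!\,y!\,c!\,(L+c-1)!}\;cY(c),$$
where
$$Y(c)=\sum_{l=0}^{\min(x,y)}\frac{t_l}{c+l},\qquad t_l=\frac{(-x)_l(-y)_l}{(1-L)_l\,l!}.$$
Regard this as a function of $c$. The rational function $cY(c)$ equals $1$ at $c=0$, so $R_0=1$. Also $R_c=O(c^{1-i-j})\to0$ as $c\to\infty$.

Up to a factor independent of $c$, the difference $R_c-R_{c+1}$ equals $W_{ij}(c)$ times
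$$c(L+c)Y(c)-(c+x+1)(c+y+1)Y(c+1).$$
This rational function is bounded at infinity. Its residue at $c=-l$ is
$$-l(L-l)t_l-(x+1-l)(y+1-l)t_{l-1}=0,$$
where $t_l=0$ outside the summation range. Hence it is constant. Telescoping gives $R_c=\sum_{m\ge c}W_{ij}(m)/\sum_{m\ge0}W_{ij}(m)$. ∎

We now introduce the following notation. The lists $\mathbf x,\mathbf y$ are arranged in increasing order.

| | $A(m,x)$ | $w_0(m)$ | $\mathbf x$ | $\mathbf y$ |
|---|---|---|---|---|
| diamond | $\binom mx$ | $2^{-m}$ | $\{i_s-1\}$ | $\{j_s-1\}$ |
| hexagon | $\binom{m+x}x$ | $m!/(m+a+b)!$ | $\{a-i_s\}$ | $\{b-j_s\}$ |

For $\mathbf m=(0\le m_1<\dots<m_k)$, write $A[\mathbf m|\mathbf x]=\det A(m_s,x_t)$ and
$$\pi_{\mathbf x,\mathbf y}(\mathbf m)=A[\mathbf m|\mathbf x]\,A[\mathbf m|\mathbf y]\prod_s w_0(m_s).$$
The minors are nonzero polynomials in $\mathbf m$. They are nonnegative on such $\mathbf m$, as the next proof shows.

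By (1), $Z(I,J)=|\det Z(i_s,j_t)|$. Lemma 3 and the Cauchy–Binet formula therefore give
$$R(I,J)=\mathbb P(m_1,\dots,m_k\in E),\tag{2}$$
where $\mathbf m$ has law proportional to $\pi_{\mathbf x,\mathbf y}$.

We use two standard consequences of the four functions theorem [AD] on a distributive lattice.

- *Daykin's inequality.* Finite subsets satisfy $|\mathcal A||\mathcal B|\le|\mathcal A\wedge\mathcal B||\mathcal A\vee\mathcal B|$.
- *Holley's criterion.* If nonnegative weights satisfy $\pi(\mathbf m)\pi'(\mathbf m')\le\pi(\mathbf m\wedge\mathbf m')\pi'(\mathbf m\vee\mathbf m')$, then, after normalization, $\pi'$ stochastically dominates $\pi$. For our summable weights this follows from the finite case by truncation.

**Lemma 4.** *$R(I,J)$ does not increase when dents move away from the corner. Moreover,*
$$R\big(\{i_k-k+1,\dots,i_k\},\{j_k-k+1,\dots,j_k\}\big)\le R(I,J)\le R(\{i_k\},\{j_k\}).$$

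*Proof.* Let $Q=\{(u,v)\in\mathbb Z^2:0\le v\le u\}$ for the diamond and $Q=\mathbb Z_{\ge0}^2$ for the hexagon, ordered coordinatewise. A finite nonempty order ideal $\lambda\subset Q$ has a width $m=\max u$ and a height $x=\max v$.

Its rim $\{z\in\lambda:z+(1,1)\notin\lambda\}$ is a path with west and north steps. The path runs from $(m,0)$ to $(x,x)$ for the diamond, and to $(0,x)$ for the hexagon. This is a bijection onto the $A(m,x)$ such paths.

By the Lindström–Gessel–Viennot lemma, $A[\mathbf m|\mathbf x]$ therefore counts the sequences of ideals $(\lambda^1,\dots,\lambda^k)$ with widths $\mathbf m$, heights $\mathbf x$, and
$$\lambda^s+(1,1)\subset\lambda^{s+1}\qquad(s<k).$$
Extend this count by allowing the ideal $\emptyset$, with width and height $-1$, and the ideal $Q$, with width and height $\infty$. Set $w_0(-1)=w_0(\infty)=1$.

These sequences form a distributive lattice under termwise union and intersection. Widths and heights respect both operations. Daykin's inequality gives
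$$A[\mathbf m|\mathbf x]\,A[\mathbf m'|\mathbf x']\le A[\mathbf m\wedge\mathbf m'|\mathbf x\wedge\mathbf x']\;A[\mathbf m\vee\mathbf m'|\mathbf x\vee\mathbf x'].$$
By Holley's criterion, the law of $\mathbf m$ is stochastically increasing in $(\mathbf x,\mathbf y)$. With (2), this proves the monotonicity. The lower bound follows because $i_s\le i_k-k+s$ and $j_s\le j_k-k+s$.

For the upper bound, compare $\mathbf x$ with $(-1,\dots,-1,x_k)$ in the diamond and with $(x_1,\infty,\dots,\infty)$ in the hexagon. Do the same for $\mathbf y$. The resulting law has one free particle and is that of the single pair $(i_k,j_k)$. ∎

The quotient $A(m,x+s)/A(m,x)$ is a polynomial of degree $s$ in $m$. So for blocks, the law of $\mathbf m$ is the orthogonal polynomial ensemble
$$\mathbb P(\mathbf m)\propto\Delta(\mathbf m)^2\prod_s w(m_s)\tag{3}$$
with weight $w(m)=A(m,x_1)A(m,y_1)w_0(m)$.

## 3. Ensembles with a nearly Gaussian weight

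For a weight $w:\mathbb Z\to[0,\infty)$, write $r(m)=w(m)/w(m-1)$. Call $w$ *admissible*, with parameters $\tau,\sigma^2$ and constant $K\ge1$, if $n/K\le\sigma^2\le Kn$ and the following hold with $d=m-\tau$:
$$\Big|\log r(m)+\frac d{\sigma^2}\Big|\le K\Big(\frac1n+\frac{d^2}{n^2}\Big)\qquad(|d|\le n/K),\tag{W1}$$
$$w(m)\le K\,w(\lfloor\tau\rfloor)\,(1+d^2/n^2)^{-n/K}\qquad(m\in\mathbb Z).\tag{W2}$$
Integer translations and reflection preserve admissibility, after enlarging $K$. In the two lemmas of this section, constants depend only on $K$.

We need three weights.

1. *Diamond.* Here $w(m)=\binom mx\binom my2^{-m}$ with $x,y\asymp n$, and
$$1-\frac1{r(m)}=-\frac{(m-\tau_+)(m-\tau_-)}{m^2},\qquad\tau_\pm=x+y\pm\sqrt{x^2+y^2}.$$
Take $\tau=\tau_+$. On the support of $w$ we have $\tau_-\le(2-\sqrt2)m$.

2. *Hexagon.* Here $w=W_{ij}$, and
$$r(m)-1=-\frac{(i+j)(m-\tau)}{m(m+a+b)}.$$

3. *Meixner.* Here $w(m)=\binom{m+N}m2^{-m}$ for $m\ge0$, with $N\asymp n$, and $r(m)-1=-(m-N)/(2m)$.

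Taylor expansion gives (W1) in each case. In the first two cases, $\tau$ and $\sigma^2$ are as in Section 1, with $(x,y)$ in place of $(i,j)$ for the diamond. In the third, $\tau=N$ and $\sigma^2=2N$.

The same formulas show that $\log r(m)$ has the sign of $-d$, and that
$$|\log r(m)|\ge c_0\frac{n|d|}{n^2+d^2}\tag{4}$$
whenever $w(m-1)>0$. Summing (4) from $\tau$ to $m$ gives (W2). So all three weights are admissible.

Put $k_*=k+\log n$.

**Lemma 5.** *There are $C_1,\delta>0$ with the following property. Let $w$ be admissible, $n$ large and $k\le\delta n$. With probability at least $1-1/n$, all particles of (3) lie within $H=C_1\sqrt{nk_*}$ of $\tau$.*

*Proof.* The standard formula for the one-point function of an orthogonal polynomial ensemble is
$$\mathbb P(m\text{ is occupied})=w(m)\max_{\deg P<k}\frac{P(m)^2}{\sum_zP(z)^2w(z)}.$$
Put $h=\lceil\sqrt{n/k}\rceil$, so that $\sqrt{kn}\le kh\le2\sqrt{kn}$. Take the nodes $z_l=\lfloor\tau\rfloor+lh$ for $0\le l<k$. By (W1), $w(z_l)\ge e^{-Ck}w(\lfloor\tau\rfloor)$.

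Lagrange interpolation gives
$$|P(m)|\le\frac{2^{k-1}(|d|+kh)^{k-1}}{h^{k-1}(k-1)!}\max_l|P(z_l)|\le(2e)^k\Big(1+\frac{|d|}{kh}\Big)^k\max_l|P(z_l)|.$$
Put $v=d^2/n^2$. Then (W2) yields
$$\mathbb P(m\text{ is occupied})\le e^{Ck}(1+nv/k)^k(1+v)^{-n/K}.$$
For $2Kk\le n$, Bernoulli's inequality gives $(1+nv/k)^k\le(2K)^k(1+v)^{n/(2K)}$. So the probability is at most $e^{Ck}(1+v)^{-n/(2K)}$.

Now sum over $|d|>H$, using $\sum_m(1+v)^{-1}\le Cn$. If $H\le n$, the result is at most
$$Cn\exp\big(Ck-H^2/(8Kn)\big).$$
This is at most $1/n$ for large $C_1$. Finally, choose $\delta$ small enough that $H\le n$. ∎

We next recall Johansson's results on last-passage percolation. Give the sites of an $(N+k)\times k$ rectangle independent weights, equal to $l\ge0$ with probability $2^{-l-1}$. These have mean $1$ and variance $2$. Let $G$ be the largest total weight of an up-right path between opposite corners.

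Johansson [J] proved that $G+k-1$ has the law of the largest particle of (3) with the Meixner weight above. He also proved that, when $N/k$ converges to a finite limit and $k\to\infty$,
$$G=N+2k+2\sqrt{2k(N+k)}+o(k)\quad\text{in probability}.\tag{5}$$

**Lemma 6.** *Let $w$ be admissible, $N=\lfloor\sigma^2/2\rfloor$, $n$ large, and $k\le\delta n$ with $\delta$ small. For all real $t$, the largest particle $m_k$ of (3) satisfies*
$$\mathbb P(G-N\le t-Ck_*)-\tfrac2n\le\mathbb P(m_k-\tau\le t)\le\mathbb P(G-N\le t+Ck_*)+\tfrac2n.\tag{6}$$
*Moreover, $G$ and $\Lambda_k$ can be coupled so that, with probability at least $1-C/n$,*
$$|G-N-\sigma\Lambda_k|\le Ck\log n\quad\text{and}\quad|\Lambda_k|\le C\sqrt n.\tag{7}$$

*Proof.* Let $w'$ be an integer translate of the Meixner weight, with centre $\tau'$ within $1$ of $\tau+C_2k_*$. Let $r'$ be its ratio function. Given $C_2$, take $\delta$ so small that $|\tau'-\tau|\le H$ and (W1) applies to both weights on the window $|m-\tau|\le2H$. On this window,
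$$\log r'(m)-\log r(m)=\frac{\tau'-\tau}{\sigma^2}+O\Big(\frac1n+\frac{H^2}{n^2}\Big).$$
The error is $O(k_*/n)$, with a constant independent of $C_2$. So for large $C_2$, the ratio $w'/w$ increases on the window.

Concavity of the logarithm, applied to each factor $m_t-m_s$, gives
$$\Delta(\mathbf m)\Delta(\mathbf m')\le\Delta(\mathbf m\wedge\mathbf m')\Delta(\mathbf m\vee\mathbf m').$$
Condition both ensembles to lie in the window. By Holley's criterion, the conditioned $w'$-ensemble dominates the conditioned $w$-ensemble. By Lemma 5, each conditioning changes probabilities by at most $1/n$.

Johansson's identity now gives the left inequality of (6). Taking $\tau'$ near $\tau-C_2k_*$ gives the right one.

For (7) we use strong approximation, as Baik–Suidan [BS] and Bodineau–Martin [BM] did for thin rectangles. Let $\Sigma_s(t)$ be the sum of the first $t$ weights in row $s$. Then
$$G=\max_{1=t_0\le\dots\le t_k=N+k}\ \sum_{s=1}^k\big(\Sigma_s(t_s)-\Sigma_s(t_{s-1}-1)\big).$$
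By the Komlós–Major–Tusnády theorem [KMT] and a union bound, there are independent Brownian motions $\mathsf B_s$ such that, with probability at least $1-1/n$,
$$|\Sigma_s(t)-t-\sqrt2\,\mathsf B_s(t)|\le C\log n$$
for all $s$ and all integers $t\le N+k$. With the same probability, every $\mathsf B_s$ oscillates by at most $C\log n$ on each unit interval in this range. Hence
$$G=N+\sqrt2\max_{0=t_0\le\dots\le t_k=N+k}\sum_s\big(\mathsf B_s(t_s)-\mathsf B_s(t_{s-1})\big)+O(k\log n),$$
where the $t_s$ are now real.

By [Ba, GTW], this maximum has the law of $\sqrt{N+k}\,\Lambda_k$. The standard GUE norm bound gives $|\Lambda_k|\le C\sqrt n$ with probability at least $1-1/n$. Since $\sqrt{2(N+k)}=\sigma+O(k/\sqrt n)$, we obtain (7). ∎

## 4. Proof of Theorem 1

Consider blocks ending at $i,j$. In the diamond, their weight has $(x,y)=(i-k,j-k)$. In the hexagon it is proportional to $W_{ij}$, and we reflect it by $m\mapsto-m$.

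In both cases we obtain an admissible weight, with parameters $\tau_w,\sigma_w^2$ and a constant depending only on $\varepsilon$. By (2),
$$R=\mathbb P\big(m_k-\tau_w\le\sigma\xi+O(k)\big),\qquad\sigma_w^2=\sigma^2+O(k).\tag{8}$$
Both error terms are deterministic. By Lemma 4, the value of $R$ for general $I,J$ lies between its values for blocks of size $k$ and blocks of size $1$.

**(a)** Apply Lemma 5 to (8), for these two block sizes. If the limiting segment is not tangent, then $|\xi|\asymp\sqrt n$. This gives the last assertion.

**(b)** By (6) and (8),
$$R\le\mathbb P\big(G-N\le\sigma\sqrt k+Ck_*\big)+2/n.$$
Along any subsequence on which $N/k$ converges, (5) gives
$$G-N\ge2\sigma\sqrt k-Ck$$
with probability tending to $1$. Now $\sigma\sqrt k\ge c_0\sqrt\kappa\,n$, whereas $k_*\sim\kappa n$. So $R\to0$ if $\delta$ is small enough.

**(c)** On the event (7), we have $|(\sigma_w-\sigma)\Lambda_k|\le Ck$. For blocks, (6)–(8) therefore give
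$$F_k(\xi-\eta)-C/n\le R\le F_k(\xi+\eta)+C/n.$$
The general bounds follow from Lemma 4, since $F_1=\Phi$ is Lipschitz.

**(d)** The hypothesis forces $i-i_s=O(\sqrt n)$ and $j-j_t=O(\sqrt n)$. In particular $\sigma(i_s,j_t)\sim\sigma$.

For an admissible weight, (W1) gives $w(m)\sim w(\lfloor\tau\rfloor)e^{-d^2/(2\sigma^2)}$ when $d=O(\sqrt n)$. Also, (W2) bounds $w(m)/w(\lfloor\tau\rfloor)$ by $K(1+d^2/(Kn))^{-1}$. Dominated convergence yields
$$\sum_m w(m)\sim\sqrt{2\pi}\,\sigma\,w(\lfloor\tau\rfloor).$$
It follows that
$$B(i_s,j_t)\sim\sqrt{2\pi}\,\sigma\,W_{i_sj_t}(m_0)\,e^{(\alpha_s+\beta_t)^2/2}.$$
By (c), $Z(i_s,j_t)\sim B(i_s,j_t)\Phi(\alpha_s+\beta_t)$.

The number $W_{i_sj_t}(m_0)$ is a row factor times a column factor. Cancelling all row and column factors in the two determinants proves (d) when the $\alpha_s$ are distinct and the $\beta_t$ are distinct. In that case $\det(e^{\alpha_s\beta_t})\ne0$.

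For the general case, divide both limiting determinants by $\Delta(\alpha)\Delta(\beta)$. Both become entire functions. The denominator is positive on real arguments, by the Harish-Chandra–Itzykson–Zuber formula. So the quotient is continuous.

For $\theta>0$ put
$$i_s^+=i_s+s\lceil\theta\sqrt n\rceil,\qquad i_s^-=i_s-(k-s)\lceil\theta\sqrt n\rceil,$$
and define $j_s^\pm$ likewise. By Lemma 4,
$$R(I^+,J^+)\le R(I,J)\le R(I^-,J^-).$$
Pass to a subsequence on which $\sqrt n\,\partial_i\xi$ and $\sqrt n\,\partial_j\xi$ converge; their limits are negative. The two perturbed configurations then have distinct limiting parameters, within $O(\theta)$ of $\alpha,\beta$. Letting $\theta\to0$ completes the proof. ∎

## 5. Proof of Theorem 2

### Coordinates

In this subsection, expressions homogeneous of degree zero in lengths and positions stand for their limits.

Number the sides clockwise. To the corner between sides $\nu$ and $\nu+1$ attach an angle $\gamma_\nu\in(0,\pi/2)$. To a dent at position $t$ attach a number $u$. These are defined by
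$$\gamma_\nu=\frac\pi4,\qquad u=\frac{2t}n-1\qquad\text{(diamond)},$$
$$\tan\gamma_\nu=\frac{\ell\ell_+}{\sqrt{abcS}},\qquad u=\frac{(\ell_-+\ell_+)t-\ell\ell_-}{\sqrt{abcS}}\qquad\text{(hexagon)}.$$
Put $\varphi_1=0$ and $\varphi_{\nu+1}=\varphi_\nu+\gamma_\nu$.

In the hexagon, $2\gamma_1,2\gamma_2,2\gamma_3$ are the angles of the triangle with sides $a+b$, $b+c$, $c+a$. So the $\gamma_\nu$ sum to $\pi$ in both models. Along side $\nu$, the number $u$ runs from $-\tan\gamma_{\nu-1}$ to $\tan\gamma_\nu$. Hence the points $e^{2\mathrm i\varphi_\nu}(1+\mathrm iu)$ trace a polygon circumscribed about the unit circle.

This polygon is an affine image of ours. That is clear for the square. In the hexagon, unit steps along sides $1,2,3$ become vectors $s_1,s_2,s_3$ with lengths proportional to $b+c$, $a+c$, $a+b$. The successive angles between them are $2\gamma_1$ and $2\gamma_2$. So $s_2=s_1+s_3$, as on the triangular lattice.

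For a dent $p$ on side $\nu$, put
$$V_p=e^{\mathrm i\varphi_\nu}(1+\mathrm iu_p),\qquad[p,q]=\operatorname{Im}(\overline{V_p}V_q).$$
Then $|V_p|=|z_p|$ and $\zeta_p=V_p/\overline{V_p}$. Therefore
$$|[p,q]|=\tfrac12|z_p||z_q||\zeta_p-\zeta_q|.\tag{9}$$
Along side $\nu$, $\arg V_p$ increases strictly through $(\varphi_{\nu-1},\varphi_{\nu+1})$. So $[p,p']\ne0$ for distinct dents of the same colour.

Suppose $p,q$ lie on sides $\nu,\nu+1$, at positions $i,j$ from their common corner. In the hexagon, relabel so that these sides have lengths $a,b$. With $\gamma=\gamma_\nu$, expansion gives
$$[p,q]=\frac{1-\rho}{\sin\gamma},\qquad\rho=\sin^2\gamma\,(\cot\gamma+u_p)(\cot\gamma-u_q).\tag{10}$$
In the hexagon, $\sin^2\gamma=ab/((a+c)(b+c))$ and $\cot\gamma=cS/\sqrt{abcS}$. Substitution gives
$$\rho=2\Big(1-\frac in\Big)\Big(1-\frac jn\Big)\ \ \text{(diamond)},\qquad\rho=\frac{(c+a-i)(c+b-j)}{cS}\ \ \text{(hexagon)}.$$
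The pair is short exactly when $\rho\ge1$. The definitions also give
$$W_{ij}(m_0)\sim f_pf_q\sin\gamma.\tag{11}$$

### Two-dent estimates

For dents of opposite colours, put $g(p,q)=Z(p,q)/(f_pf_q)$. Order the dents clockwise from the start of side $1$. Put $X(p,q)=g(p,q)$ if $p$ precedes $q$, and $X(p,q)=-g(p,q)$ otherwise.

**Lemma 7.** *Let $p,q$ have opposite colours.*

*(i) If $(p,q)$ is not short, then $X(p,q)\to1/[p,q]$, which is finite and nonzero.*

*Now let $(p,q)$ be short. Let $p'$ and $q'$ be dents on the sides of $p$ and $q$ respectively, farther from the common corner.*

*(ii) $g(p,q)\to\infty$.*

*(iii) Both $g(p',q)$ and $g(p,q')$ are $o(g(p,q))$.*

*(iv) If $(p',q)$ and $(p,q')$ are short, then $g(p,q')g(p',q)=o\big(g(p,q)g(p',q')\big)$.*

*Proof.* For dents on adjacent sides and $l\ge0$, put
$$T_{pq}(l)=W_{ij}(m_0\mp l)/W_{ij}(m_0).$$
The minus sign is for the diamond and the plus sign for the hexagon. We set $W_{ij}(m)=0$ for $m<0$. By Lemma 3 and (11),
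$$g(p,q)\sim\sin\gamma\sum_{l\ge0}T_{pq}(l).$$
For each fixed $l$, we have $T_{pq}(l)\to\rho^l$. This proves (ii).

*Part (i), adjacent sides.* Here $\rho<1$, and $E$ is at distance of order $n$ from $\tau$. By (4), each successive term is at most $e^{-c_0n/(n+l)}$ times the preceding one. Thus
$$T_{pq}(l)\le(1+l/n)^{-c_0n}\le(1+c_0l/2)^{-2}.$$
Dominated convergence gives $g(p,q)\to\sin\gamma/(1-\rho)$, and (10) gives the claim.

At the corner between the last side and side $1$, continuing the numbering adds $\pi$ to $\varphi_1$. This changes the sign of $V$ on side $1$, in agreement with the sign in the definition of $X$.

*Part (i), opposite sides.* This case occurs only in the hexagon. Relabel so that $p$ is on side $1$, at position $i$ from the adjacent $b$-side. Then $q$ is on side $4$, at position $j$ from the adjacent $c$-side.

We use [CF, Proposition 4], in the transformed form derived in the proof of [CK, Theorem 5.14]. After division by $f_pf_q$, it reads
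$$g(p,q)=\frac{bcS}{(b+c)(b+i-1)(c+j-1)}\sum_{l=0}^{\min(i,j)-1}\frac{(1-i)_l(1-j)_l(1-S)_l}{(2-b-i)_l(2-c-j)_l(1-a)_l}.$$
Put $a'=a-1-l$. The ratio of consecutive terms is
$$\frac{(i-1-l)(j-1-l)(S-1-l)}{(b+i-2-l)(c+j-2-l)(a-1-l)}\le\frac{a'(a'+b+c)}{(a'+b-1)(a'+c-1)}\le1-c_0.$$
The last step holds because the denominator exceeds the numerator by $(b-1)(c-1)-2a'$, which is of order $n^2$. Dominated convergence gives
$$g(p,q)\sim\frac{abcS}{(b+c)\big(a(b+i)(c+j)-ijS\big)}.$$
On the other hand, $\varphi_4=\pi/2$, so $[p,q]=1+u_pu_q$. Here $u_p$ and $u_q$ are the limits of
$$\frac{ab-(b+c)i}{\sqrt{abcS}}\quad\text{and}\quad\frac{(b+c)j-ac}{\sqrt{abcS}}.$$
Multiplying out shows that $g(p,q)\to1/[p,q]$.

*Part (iii).* The formulas for $W_{ij}$ give
$$T_{p'q}=\chi T_{pq},\qquad T_{pq'}=\psi T_{pq},\qquad T_{p'q'}=\chi\psi T_{pq},$$
with $\chi,\psi$ nonnegative and nonincreasing, and $\chi(0)=\psi(0)=1$. Indeed, if $p'$ is at position $i'>i$, then $\chi(l+1)/\chi(l)$ equals
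$$\frac{n-l-i'}{n-l-i}\ \ \text{(diamond, until $\chi$ vanishes)},\qquad\frac{c+l+1+a-i'}{c+l+1+a-i}\ \ \text{(hexagon)}.$$
In particular, there is $\theta<1$ such that $\chi(l)\to\theta^l$ for each fixed $l$.

By (ii), the terms with $l<l_0$ form a vanishing fraction of $\sum T_{pq}$. So $\limsup g(p',q)/g(p,q)\le\theta^{l_0}$ for every $l_0$. The argument for $q'$ is the same.

*Part (iv).* For a short pair, put $\mu_{pq}=\lim\sigma\xi/n\ge0$. The sum $\sum_lT_{pq}(l)$ concentrates at $l/n=\mu_{pq}$. Indeed, $E$ contains a point within $o(n)$ of $\tau$, whose weight is at least $e^{-o(n)}W_{ij}(\lfloor\tau\rfloor)$ by (W1). By (W2), the total weight at distance more than any fixed multiple of $n$ from $\tau$ is exponentially smaller.

The formulas for $\tau$ show that $\mu_{pq}$ strictly decreases when either dent moves away from the corner. Choose $\mu$ with
$$\max(\mu_{p'q},\mu_{pq'})<\mu<\mu_{pq}.$$
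Since $\chi$ and $\psi$ are nonincreasing,
$$T_{pq'}(l)\,T_{p'q}(l')\le T_{pq}(\max(l,l'))\,T_{p'q'}(\min(l,l')).$$
Sum over $l,l'\le\mu n$. The left side gives $(1-o(1))\sum T_{pq'}\sum T_{p'q}$. The right side gives at most
$$2\sum_{l\le\mu n}T_{pq}(l)\sum T_{p'q'}=o\Big(\sum T_{pq}\sum T_{p'q'}\Big).$$
This proves (iv). ∎

### Evaluating the determinant

By (1),
$$Z(\mathcal D)=|\det X|\prod_{p\in\mathcal D}f_p,$$
where rows are indexed by the black dents and columns by the white dents.

Suppose a short pair exists at some corner. Then the dents $p$ (black) and $q$ (white) nearest that corner on its two sides also form a short pair. We claim that, for every other black dent $p'$ and every other white dent $q'$,
$$g(p,q')\,g(p',q)=o\big(g(p,q)\,g(p',q')\big).\tag{12}$$

If $(p,q')$ and $(p',q)$ are both short, they are short at this same corner. Then (12) is Lemma 7(iv).

Otherwise, by symmetry, assume $(p,q')$ is not short. Three facts then give (12):

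- $g(p,q')$ is bounded, by (i).
- $g(p',q')$ is bounded away from zero, by (i) and (ii).
- $g(p',q)=o(g(p,q))$. This follows from (iii) if $(p',q)$ is short, and from (i) and (ii) if it is not.

Now pivot on the entry $X(p,q)$. By (12), each entry of the Schur complement is $X(p',q')(1+o(1))$. Estimate (12) is unaffected by such relative errors, so the step can be repeated.

This process removes exactly the pairs of $\mathcal P$. It leaves the set $\mathcal U$, which contains no short pair. By Lemma 7(i), the remaining matrix converges to $(1/[p,q])$.

Since $[p,q]$ is the determinant of the plane vectors $V_p,V_q$, the homogeneous form of Cauchy's determinant gives
$$\Big|\det\Big(\frac1{[p,q]}\Big)\Big|=\prod_{\{p,q\}\subset\mathcal U}|[p,q]|^{e_pe_q}\ne0.$$
Hence
$$Z(\mathcal D)\sim\prod_{\{p,q\}\in\mathcal P}Z(p,q)\ \prod_{p\in\mathcal U}f_p\ \prod_{\{p,q\}\subset\mathcal U}|[p,q]|^{e_pe_q}.$$
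For each $p\in\mathcal U$, we have $\sum_{q\in\mathcal U\setminus\{p\}}e_pe_q=-1$. Substituting (9) gives the product formula of Theorem 2.

### The matched factors

If $\xi$ is bounded below, Theorem 1(c) with $k=1$ gives $Z(p,q)\sim B(i,j)\Phi(\xi)$.

Suppose $\xi\to-\infty$. Since the pair is short, $\xi=o(\sqrt n)$. So $\omega=|\xi|/\sigma$ satisfies $\omega\to0$ and $n\omega^2\to\infty$.

For $l=O(1/\omega)$, (W1) gives $T_{pq}(l)=e^{-\omega l+o(1)}$. For $l\le n$, (4) gives $T_{pq}(l)\le e^{-c_0\omega l}$. The terms with $l>n$ have exponentially small sum, by (W1) and (W2). Dominated convergence gives $\sum_lT_{pq}(l)\sim1/\omega$. That is, $Z(p,q)\sim W_{ij}(m_0)\,\sigma/|\xi|$. ∎
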